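\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[margin=1.12in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Mainthm}{Theorem}
\renewcommand{\theMainthm}{\Alph{Mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\sA}{\mathscr A}
\newcommand{\sH}{\mathscr H}
\newcommand{\sP}{\mathscr P}
\newcommand{\Ep}{E_\parallel}
\newcommand{\Ei}{E_\perp}
\newcommand{\hL}{\widehat L}
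\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Classification of cut and project tiling spaces]{A topological classification of cut and project tiling spaces with polytopal or semialgebraic windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to homeomorphism the tiling spaces of Euclidean cut and project sets with polytopal or, more generally, semialgebraic windows, in every dimension and codimension. Such a space is homeomorphic, or even homotopy equivalent, to that of another Euclidean cut and project set if and only if the two patterns become mutually locally derivable after a linear change of coordinates and of projection. In particular, the topology of the space determines the slope of the physical space relative to the lattice. This extends Fokkink's classification of Sturmian tiling spaces, and needs no Diophantine, rationality or complexity assumption. We also show that every continuous map between these spaces is homotopic to an affine one, which determines their mapping class groups. The classification fails for general windows with boundary of measure zero. As applications, we classify all canonical projection tiling spaces and all generalised Penrose tiling spaces.
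\end{abstract}

\maketitle

\section*{Introduction}

The topological study of an aperiodic pattern begins with its hull, or tiling space: the compact space $\Omega$ of all patterns that are locally indistinguishable from it. A basic problem is to decide when two hulls are homeomorphic. Julien and Sadun \cite{JS18} ask, in these terms, how different two tilings with homeomorphic hulls can be. They give a partial answer, by factorising a homeomorphism into a map homotopic to the identity, a change of the shapes of the tiles and a mutual local derivation (MLD). They leave open the description of the group of self-homeomorphisms, which is needed to tell when two shape changes give the same result. For substitution tilings there are complete invariants in dimension one \cite{BD01} and rigidity theorems in the self-similar case \cite{Kwa11}. Here we solve both problems within the other main class of examples, the cut and project sets.

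A cut and project set is specified by a lattice $\Gamma$ in a space $E=\Ep\oplus\Ei$ and a window in the internal space $\Ei$. The classical case is that of Sturmian tilings, where $\Ep$ is a line in the plane. Fokkink \cite{Fok91} proved that two Sturmian hulls are homeomorphic exactly when their slopes lie in the same $\GL_2(\Z)$-orbit; see also \cite{BW00} and, for related results on groups of interval exchanges, \cite{MB18}. For a general polytopal window, the available invariants are much coarser. They include cohomology \cite{FHK02,GHK13} and the growth of the complexity and repetitivity functions \cite{Jul17}. For instance, the generalised Penrose tilings depend on a real parameter, but their cohomology takes only two values \cite{GHK13}.

In the other direction, there is a natural supply of homeomorphisms. The hull is built from the internal space, the projected lattice $\Gamma_\perp$ and the collection $\sA$ of finite unions of acceptance domains. We call two schemes \emph{affinely equivalent} if an affine bijection between their internal spaces identifies these data (Definition \ref{def: equivalence}). Affinely equivalent schemes have homeomorphic hulls, an observation used for example by B\'edaride, G\"ahler and Lecuona \cite{BGL22} for twelvefold tilings. Our first theorem is the converse. Only one of the two windows has to be restricted.

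\begin{Mainthm}\label{thm: A}
Let $\cS$ and $\cS'$ be Euclidean cut and project schemes, with hulls $\Omega$ and $\Omega'$. If the window of $\cS$ is semialgebraic, in particular if it is polytopal, then the following are equivalent:
\begin{enumerate}
\item $\Omega$ and $\Omega'$ are homeomorphic;
\item $\Omega$ and $\Omega'$ are homotopy equivalent;
\item $\cS$ and $\cS'$ are affinely equivalent.
\end{enumerate}
\end{Mainthm}

The closest earlier result that we know of is due to Kellendonk and Sadun \cite{KS17}. They show that a pattern of finite local complexity which is \emph{topologically conjugate} to a polytopal cut and project set is MLD to a reprojection of it. A conjugacy respects the translation action, and therefore also the torus parametrisation $\pi\colon\Omega\to\T=E/\Gamma$, which is the maximal equicontinuous factor. A homeomorphism has no evident reason to do so. Indeed, shape changes are governed by $\check H^1(\Omega;\R^d)$, with $d=\dim\Ep$ \cite{JS18}, and this is often much larger than the part that comes from $\T$. Our main task is to recover the torus from the topology of the hull.

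We do this for arbitrary continuous maps. Call a map of hulls \emph{affine} if it covers an affine map of tori that respects the physical directions (Definition \ref{def: affine map}). Let $\Aff(\cS)$ be the group of affine equivalences from $\cS$ to itself. By the \emph{mapping class group} of $\Omega$ we mean its group of self-homeomorphisms modulo homotopy.

\begin{Mainthm}\label{thm: B}
Let $\cS$ and $\cS'$ be as in Theorem \ref{thm: A}. Every continuous map $\Omega\to\Omega'$ is homotopic to an affine map, which is unique up to translation. The mapping class group of $\Omega$ is $\Aff(\cS)/\Gamma_\perp$. If $\cS$ is polytopal then this group is virtually polycyclic.
\end{Mainthm}

For the usual polytopal examples, affine equivalence amounts to comparing two families of hyperplanes (Proposition \ref{prop: hyperplanes}), and the classification becomes explicit. Canonical hulls of codimension one are classified by the $\GL_k(\Z)$-orbit of the physical space, where $k=\dim E$. In higher codimension, almost every canonical hull determines its physical space up to a signed permutation of the coordinates (Corollary \ref{cor: canonical}). The generalised Penrose hulls with parameters $\theta$ and $\theta'$ are homeomorphic if and only if $\theta'\in\pm\tau^m\theta+\Z[\tau]$ for some $m\in\Z$, where $\tau$ is the golden ratio (Corollary \ref{cor: Penrose}).

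Some condition on the boundary of the window is necessary. Using a theorem of Dykstra and Rudolph \cite{DR10}, we show that the customary one is not enough.

\begin{Mainthm}\label{thm: C}
For any irrational numbers $\alpha$ and $\beta$ there are schemes with one-dimensional physical and internal spaces, with $\Gamma_\perp=\Z+\alpha\Z$ and $\Gamma'_\perp=\Z+\beta\Z$, whose windows have boundaries of measure zero and whose hulls are homeomorphic.
\end{Mainthm}

The proof of Theorems \ref{thm: A} and \ref{thm: B} examines the two patterns that lie on either side of a typical boundary point of the window. They differ only near a proper affine subspace of $\Ep$, which is determined by the stabiliser in $\Gamma$ of that piece of the boundary. Such stabilisers also control cohomology and complexity \cite{FHK02,KW21,Wal23}. The two patterns are thus asymptotic along a ray, and so are their images under a continuous map to a torus. The use of asymptotic pairs as topological invariants goes back to \cite{BD01}. Here it shows that, on a small ball of the internal space, the transverse part of the map has no jumps away from a set of codimension two. A connectedness argument then makes the map affine.

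Section \ref{sec: definitions} describes the hull and the notion of affine equivalence. Section \ref{sec: tori} contains the main argument, from which Theorems \ref{thm: A} and \ref{thm: B} are deduced in Section \ref{sec: proofs}. The statements that are special to polytopal windows are proved in Section \ref{sec: polytopal}. Theorem \ref{thm: C} is proved in Section \ref{sec: irregular}, and Section \ref{sec: examples} treats the examples.

\section{Basic definitions}\label{sec: definitions}

The description of the hull below is standard; see \cite{FHK02}. We include short proofs, since we need it for arbitrary labelled windows.

\subsection{Cut and project schemes}

A (Euclidean) {\bf cut and project scheme} $\cS$ consists of a $k$-dimensional Euclidean space $E$, an orthogonal splitting $E=\Ep\oplus\Ei$ with $d=\dim\Ep\geq1$ and $n=\dim\Ei\geq1$, a lattice $\Gamma<E$ and a {\bf window} $W=(W_1,\dots,W_\ell)$. Each $W_i$ is a non-empty compact subset of $\Ei$ that is the closure of its interior. The indices $i$ serve as labels, and the $W_i$ may overlap. The inner product is only used to measure distances.

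We write $z=z_\parallel+z_\perp$ for $z\in E$. We assume that both projections are injective on $\Gamma$ and that $\Gamma_\perp$ is dense in $\Ei$. It follows that $\Ep$ maps injectively onto a dense subgroup of the torus $\T=E/\Gamma$.

The scheme is {\bf polytopal} if each $W_i$ is a finite union of $n$-dimensional convex polytopes. It is {\bf semialgebraic} if each $W_i$ is a finite Boolean combination of sets defined by polynomial inequalities.

\begin{notation}
We put $\partial W=\bigcup_i\partial W_i$. All objects attached to a second scheme $\cS'$ carry a prime.
\end{notation}

A point $a\in\Ei$ is {\bf non-singular} if $a+\Gamma_\perp$ misses $\partial W$. Such points are dense, by Baire's theorem. Each one gives a labelled {\bf cut and project set} $\Lambda(a)$, whose points with label $i$ are the $\gamma_\parallel$ for which $a+\gamma_\perp\in W_i$. The {\bf hull} $\Omega$ is the closure of the set of translates of $\Lambda(a)$. Here two patterns are close if they agree on a large ball about the origin after a small translation.

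\subsection{The hull}

To a non-singular point $a$ attach the array of {\bf symbols} whose entry at $(i,\gamma)$ is $1$ if $a+\gamma_\perp\in W_i$ and $0$ otherwise. Let
\[
X\subset\Ei\times\{0,1\}^{\{1,\dots,\ell\}\times\Gamma}
\]
be the closure of the set of non-singular points paired with their arrays. For $x\in X$, write $p(x)\in\Ei$ for its first coordinate and $x(i,\gamma)$ for its symbols. The lattice acts on $X$, with $p(x+\gamma)=p(x)+\gamma_\perp$ and $(x+\gamma)(i,\delta)=x(i,\gamma+\delta)$. By construction,
\begin{equation}\label{eq: symbols}
p(x)+\gamma_\perp\notin\partial W_i\quad\Longrightarrow\quad x(i,\gamma)=\mathbf 1_{W_i}(p(x)+\gamma_\perp).
\end{equation}

\begin{lemma}\label{lem: X}
The map $p\colon X\to\Ei$ is proper and onto. A non-singular point has a single preimage, whose $\Gamma$-orbit is dense in $X$. Every $x\in X$ is determined by its symbols, and $X$ is locally compact and totally disconnected.
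\end{lemma}

\begin{proof}
The map $p$ is proper because the space of arrays is compact. Its image is therefore closed, and it is also dense. By \eqref{eq: symbols}, a non-singular point has one preimage. By properness, if $a_m\to a$ with $a$ non-singular, then preimages of the $a_m$ converge to the preimage of $a$. Since $\Gamma_\perp$ is dense, this gives the density of orbits.

If $a\neq b$, then compactness of $W_1$ shows that $W_1-a\not\subseteq W_1-b$. So the open set $(\operatorname{int}W_1-a)\setminus(W_1-b)$ is non-empty, and it contains some $\gamma_\perp$. The symbol at $(1,\gamma)$ then separates $p^{-1}(a)$ from $p^{-1}(b)$. Thus the symbols determine $x$, and each compact subset of $X$ embeds in the space of arrays.
\end{proof}

For $x\in X$, let $\Lambda(x)$ be the pattern that has a point with label $i$ at $\gamma_\parallel$ whenever $x(i,\gamma)=1$. Let $\Gamma$ act on $\Ep\times X$ by $(t,x)+\gamma=(t+\gamma_\parallel,x+\gamma)$, and write $[t,x]$ for the orbit of $(t,x)$. The map $(t,x)\mapsto t+p(x)$ to $E$ is proper and equivariant, so $(\Ep\times X)/\Gamma$ is compact. The map $[t,x]\mapsto\Lambda(x)+t$ is well defined and continuous. It is injective: if $\Lambda(x)+t=\Lambda(y)+u$, then $t-u\in\Gamma_\parallel$, so we may assume that $t=u$, and then $x$ and $y$ have the same symbols. By the density statement in Lemma \ref{lem: X}, its image is the hull. From now on we identify
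\[
\Omega=(\Ep\times X)/\Gamma,\qquad [t,x]+u=[t+u,x]\quad(u\in\Ep).
\]

The {\bf torus parametrisation} is the map $\pi\colon\Omega\to\T$ given by $\pi[t,x]=t+p(x)$. The quotient map $\Ep\times X\to\Omega$ is the pull-back by $\pi$ of the covering $E\to\T$. The action of $\Ep$ on $\Omega$ is free and minimal, and we call its orbits {\bf leaves}.

\begin{lemma}\label{lem: homotopy}
The path components of $\Omega'$ are its leaves. Moreover:
\begin{enumerate}
\item if $h\colon\Omega\to\Omega'$ is continuous and $\omega\in\Omega$, then $h(\omega+t)=h(\omega)+c_\omega(t)$ for a continuous function $c_\omega\colon\Ep\to\Ep'$;
\item continuous maps $h_0,h_1\colon\Omega\to\Omega'$ are homotopic if and only if $h_1=h_0+s$ for a continuous function $s\colon\Omega\to\Ep'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A map from an interval or from $\Ep$ to $\Omega'$ lifts to $\Ep'\times X'$, and the second coordinate of the lift is constant. This proves the first statement and (1).

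Given a homotopy $h_r$, lift $(\omega,r)\mapsto\pi'h_r(\omega)-\pi'h_0(\omega)$ to a continuous map $s(\omega,r)\in E'$ with $s(\omega,0)=0$. Uniqueness of path lifting shows that $s(\omega,r)\in\Ep'$ and $h_r(\omega)=h_0(\omega)+s(\omega,r)$. Conversely, $h_0+rs$ is a homotopy from $h_0$ to $h_0+s$.
\end{proof}

\subsection{Acceptance domains and affine equivalence}

We define
\[
\sA=\{p(K)\mid K\subset X\text{ is compact and open}\}.
\]
By Lemma \ref{lem: X}, every such $K$ is a finite union of sets on which finitely many symbols are prescribed, at least one of them as $1$. So the members of $\sA$ are the finite unions of closures of acceptance domains. Equivalently, they are the sets made from finitely many translates $W_i+\gamma_\perp$ by unions, intersections and differences, where each result is replaced by the closure of its interior. A point is singular exactly when it lies on the boundary of a member of $\sA$.

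Suppose that $L\colon\Ei\to\Ei'$ is linear, with $L\Gamma_\perp\subseteq\Gamma'_\perp$. Since $\Gamma\cong\Gamma_\perp$ and $\Gamma'\cong\Gamma'_\perp$, there is a unique linear map $\hL\colon E\to E'$ such that
\[
\hL\Gamma\subseteq\Gamma'\quad\text{and}\quad(\hL z)_\perp=Lz_\perp\ \text{ for all }z\in E.
\]
It satisfies $\hL\Ep\subseteq\Ep'$. Conversely, every linear map that sends $\Gamma$ into $\Gamma'$ and $\Ep$ into $\Ep'$ arises in this way. If $L$ is bijective and $L\Gamma_\perp=\Gamma_\perp'$, then $\hL$ is bijective and $\hL\Ep=\Ep'$.

\begin{definition}\label{def: equivalence}
An {\bf affine equivalence} from $\cS$ to $\cS'$ is an affine bijection $A\colon\Ei\to\Ei'$ such that $A\sA=\sA'$ and whose linear part $L$ satisfies $L\Gamma_\perp=\Gamma'_\perp$.
\end{definition}

\begin{remark}
Use $\hL$ to identify $E$ with $E'$. The two schemes then have the same lattice and the same physical space. They differ in the direction of projection to the physical space, and in their windows. The condition $A\sA=\sA'$ says that each window is a finite Boolean combination of lattice translates of the other, which is the criterion for MLD equivalence of Baake, Schlottmann and Jarvis \cite{BSJ91}. Affine equivalence is thus MLD equivalence up to a linear change of coordinates and a reprojection.
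\end{remark}

\begin{definition}\label{def: affine map}
A continuous map $h\colon\Omega\to\Omega'$ is {\bf affine} if $\pi'h=\hL\pi+b$ for some $b\in\T'$ and some linear map $L$ with $L\Gamma_\perp\subseteq\Gamma_\perp'$.
\end{definition}

For an affine map, Lemma \ref{lem: homotopy}(1) and the injectivity of $\Ep'\to\T'$ give
\begin{equation}\label{eq: equivariance}
h(\omega+t)=h(\omega)+\hL t\qquad(t\in\Ep).
\end{equation}

\begin{lemma}\label{lem: induced}
Let $A\colon\Ei\to\Ei'$ be an affine bijection whose linear part satisfies $L\Gamma_\perp=\Gamma'_\perp$. Then $A$ is an affine equivalence if and only if there is a homeomorphism $\tilde A\colon X\to X'$ with $p'\tilde A=Ap$. In this case there is a unique homeomorphism $h_A\colon\Omega\to\Omega'$ with $\pi'h_A=\hL\pi+A(0)$.
\end{lemma}

\begin{proof}
A homeomorphism $\tilde A$ matches the compact open sets of $X$ with those of $X'$, so its existence implies that $A\sA=\sA'$.

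Conversely, suppose that $A\sA=\sA'$. Then $A$ matches the non-singular points of the two schemes. For each $j$ and $\gamma'$ we have $A^{-1}(W_j'-\gamma'_\perp)=p(K)$, with $K$ compact and open. If $a$ is non-singular, the symbol of $Aa$ at $(j,\gamma')$ records whether the point of $X$ above $a$ lies in $K$. So $A$ extends to a continuous map $\tilde A\colon X\to X'$, and in the same way $A^{-1}$ extends to its inverse. By density, $\tilde A(x+\gamma)=\tilde Ax+\hL\gamma$. The formula
\[
h_A[t,x]=\big[\big(\hL(t+p(x))\big)_\parallel,\ \tilde Ax\big]
\]
therefore defines a homeomorphism, and $\pi'h_A=\hL\pi+A(0)$. It is unique because the one-point fibres of $\pi'$ are dense in $\Omega'$.
\end{proof}

\section{Leafwise maps to tori}\label{sec: tori}

Throughout this section $\cS$ is semialgebraic. The window of $\cS'$ plays no part.

\begin{definition}
A continuous map $g\colon\Omega\to\T'$ is {\bf leafwise} if for every $\omega\in\Omega$ there is a continuous function $c_\omega\colon\Ep\to\Ep'$ with $g(\omega+t)=g(\omega)+c_\omega(t)$ for all $t$.
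\end{definition}

Necessarily $c_\omega(0)=0$. By Lemma \ref{lem: homotopy}(1), the map $\pi'h$ is leafwise whenever $h\colon\Omega\to\Omega'$ is continuous. Our aim is the following.

\begin{theorem}\label{thm: leafwise}
Every leafwise map $g\colon\Omega\to\T'$ has the form $g=\hL\pi+b+s$, where $L\colon\Ei\to\Ei'$ is linear with $L\Gamma_\perp\subseteq\Gamma'_\perp$, where $b\in\T'$, and where $s\colon\Omega\to\Ep'$ is continuous.
\end{theorem}

\subsection{Walls and their stabilisers}

The set $\partial W$ is semialgebraic and has empty interior, so it lies in the zero set of a non-zero real polynomial; see \cite[Section 2.8]{BCR98} for this and for the dimension theory used below. For a polynomial $P$ on $\Ei$ and $\gamma\in\Gamma$, write $P^\gamma(a)=P(a+\gamma_\perp)$. Factorising and discarding repetitions, we obtain a finite set $\sP$ of irreducible real polynomials and a constant $C$ such that:
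\begin{itemize}
\item no $P\in\sP$ is proportional to $Q^\gamma$ with $Q\in\sP\setminus\{P\}$ and $\gamma\in\Gamma$;
\item each point of $\partial W$ is a zero of some $P^\delta$ with $P\in\sP$ and $\|\delta\|\leq C$.
\end{itemize}
We call the polynomials $P^\gamma$, for $P\in\sP$ and $\gamma\in\Gamma$, the {\bf walls}. Translation does not change the top degree part of a polynomial, so proportional walls are equal. Distinct walls are therefore coprime, and their common zero set has dimension at most $n-2$. For $n=1$ this means that it is empty.

\begin{notation}
Let $G\subseteq\Ei$ be the set of points at which at most one wall vanishes. It is invariant under $\Gamma_\perp$. The {\bf stabiliser} of $P\in\sP$ is $\Gamma^P=\{\gamma\in\Gamma\mid P^\gamma=P\}$, and $Y_P\leq E$ denotes its real span. As $\Gamma^P$ is a lattice in $Y_P$, we may enlarge $C$ so that, for each $P\in\sP$, every point of $Y_P$ is within distance $C$ of $\Gamma^P$.
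\end{notation}

\begin{lemma}\label{lem: connected}
If $O\subseteq\Ei$ is open and convex, then $G\cap O$ is path connected.
\end{lemma}

\begin{proof}
The complement of $G$ is a countable union of algebraic sets of dimension at most $n-2$. Let $a\in G\cap O$. The lines joining $a$ to the points of one of these sets sweep out a semialgebraic set of dimension at most $n-1$, which has measure zero. So almost every point of $O$ is joined to $a$ by a segment in $G\cap O$. Any two points of $G\cap O$ are therefore joined to a common third point.
\end{proof}

\begin{lemma}\label{lem: stabiliser}
For each $P\in\sP$, the space $Y_P$ does not contain $\Ep$.
\end{lemma}

\begin{proof}
If $\gamma\in\Gamma^P$ then, for every $a$, the polynomial $r\mapsto P(a+r\gamma_\perp)$ is periodic and hence constant. The directions along which $P$ is constant form a proper subspace $V<\Ei$, and so $Y_P\subseteq\Ep\oplus V\neq E$. Since $Y_P$ is spanned by lattice vectors, its image in $\T$ is a proper closed subgroup. The image of $\Ep$ is dense.
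\end{proof}

For $a\in\Ei$ and $t\in\Ep$, put
\[
D(t,a)=\inf\{\|t+a+\gamma\|\mid\gamma\in\Gamma,\ a+\gamma_\perp\in\partial W\},
\]
with $\inf\emptyset=\infty$. This is the distance from $t+a$ to the nearest lattice site whose symbols are not decided by \eqref{eq: symbols}, up to the sign of that site. The next lemma provides a ray which stays away from all such sites and escapes from them. It is the only place where the stabilisers are used.

\begin{lemma}\label{lem: ray}
For every $R>0$ there is a non-empty open set $O_R\subset\Ei$ with the following property. For each $a\in G\cap O_R$ there is $u\in\Ep$ such that $D(ru,a)\geq R$ for all $r\geq0$, and $D(ru,a)\to\infty$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Let $O_R$ be the open unit ball of $\Ei$ with the zero sets of the finitely many walls $P^\gamma$ with $\|\gamma\|\leq R+2C+1$ removed. Let $a\in G\cap O_R$. If no wall vanishes at $a$, then $a$ is non-singular and $D(\cdot,a)=\infty$. Otherwise exactly one wall $P^{\gamma_0}$ vanishes at $a$. Put $M=\gamma_0+Y_P$.

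Suppose that $a+\gamma_\perp\in\partial W$. Then $Q^{\gamma+\delta}(a)=0$ for some $Q\in\sP$ and some $\delta$ with $\|\delta\|\leq C$. Hence $Q=P$ and $\gamma+\delta\in\gamma_0+\Gamma^P$, so $\gamma$ is within distance $C$ of $M$. As $\|a\|<1$, it follows that
\begin{equation}\label{eq: distance}
D(t,a)\geq\dist(-t,M)-C-1\qquad(t\in\Ep).
\end{equation}

By the choice of $O_R$, every element of $\gamma_0+\Gamma^P$ has norm greater than $R+2C+1$. Thus $\dist(0,M)\geq R+C+1$. By Lemma \ref{lem: stabiliser} we may choose $u\in\Ep\setminus Y_P$. The function $r\mapsto\dist(-ru,M)$ is convex and tends to infinity as $|r|\to\infty$. After replacing $u$ with $-u$ if necessary, it is non-decreasing for $r\geq0$. Now apply \eqref{eq: distance}.
\end{proof}

\subsection{Rigidity of leafwise maps}

Fix a leafwise map $g$, and give $\T'$ the quotient metric.

\begin{lemma}\label{lem: uniform}
For every $\varepsilon>0$ there is $R>0$ such that, whenever $p(x)=p(y)=a$ and $D(t,a)\geq R$, the points $g[t,x]$ and $g[t,y]$ are at distance less than $\varepsilon$.
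\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(t_m,x_m,y_m)$, lying above points $a_m$, with $D(t_m,a_m)\to\infty$. Acting by an element of $\Gamma$ changes neither $D(t_m,a_m)$ nor the two points of $\Omega$. So we may assume that $t_m+a_m$ is bounded and, as $p$ is proper, that $(t_m,x_m,y_m)\to(t,x,y)$. For each fixed $\gamma$ we have $a_m+\gamma_\perp\notin\partial W$ once $m$ is large. By \eqref{eq: symbols}, the points $x$ and $y$ have the same symbols, so $x=y$. This contradicts the continuity of $g$.
\end{proof}

\begin{proposition}\label{prop: local}
There are an open ball $U\subset\Ei$, a continuous lift $\tilde g\colon p^{-1}(U)\to E'$ of the map $x\mapsto g[0,x]$, and an affine map $A\colon\Ei\to\Ei'$ with linear part $L$, such that $L\Gamma_\perp\subseteq\Gamma'_\perp$ and
\[
\tilde g(x)_\perp=A(p(x))\qquad\text{for all }x\in p^{-1}(U).
\]
\end{proposition}

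\begin{proof}
Choose $\varepsilon>0$ so that every non-zero element of $\Gamma'$ has norm greater than $3\varepsilon$. A point $z\in\T'$ at distance less than $\varepsilon$ from $0$ then has a unique representative $\langle z\rangle\in E'$ of norm less than $\varepsilon$, which depends continuously on $z$. Take $R$ from Lemma \ref{lem: uniform} and $O_R$ from Lemma \ref{lem: ray}.

Choose $a_0\in O_R$ at which no wall vanishes, and let $x_0$ be the unique point of $X$ above it. Since $p$ is proper, there is an open ball $U_0\subseteq O_R$ with centre $a_0$ such that $g[0,x]$ is at distance less than $\varepsilon/2$ from $g[0,x_0]$ for all $x\in p^{-1}(U_0)$. Let $z_0\in E'$ represent $g[0,x_0]$, and for $x\in p^{-1}(U_0)$ put
\[
\tilde g(x)=z_0+\langle g[0,x]-g[0,x_0]\rangle,\qquad f(x)=\tilde g(x)_\perp .
\]

\emph{Step 1: $f$ is constant on the fibres of $p$ above $G\cap U_0$.} Let $p(x)=p(y)=a\in G\cap U_0$, and take $u$ from Lemma \ref{lem: ray}. By Lemma \ref{lem: uniform}, the vector
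\[
v(r)=\langle g[ru,x]-g[ru,y]\rangle
\]
is defined for all $r\geq0$, depends continuously on $r$, and tends to $0$ as $r\to\infty$. Also $v(0)=\tilde g(x)-\tilde g(y)$. As $g$ is leafwise, uniqueness of path lifting gives
\[
v(r)=v(0)+c_{[0,x]}(ru)-c_{[0,y]}(ru).
\]
The last two terms lie in $\Ep'$, so $v(r)_\perp$ does not depend on $r$. It must therefore be zero, and $f(x)=f(y)$.

\emph{Step 2: increments along the lattice are constant.} The map $p$ is closed and onto. By Step 1 there is thus a continuous function $F\colon G\cap U_0\to\Ei'$ with $f=Fp$ above $G\cap U_0$. Let $\gamma\in\Gamma$, and let $x$ lie above a point $a$ of
\[
G\cap U_0\cap(U_0-\gamma_\perp).
\]
The points $[0,x]$ and $[0,x+\gamma]=[-\gamma_\parallel,x]$ are in the same leaf, so $\tilde g(x+\gamma)-\tilde g(x)\in\Ep'+\Gamma'$. Hence
\[
F(a+\gamma_\perp)-F(a)\in\Gamma'_\perp .
\]
The left side is a continuous function of $a$ on a set which is connected, by Lemma \ref{lem: connected}, and it takes only countably many values. So it is constant. When the set is non-empty, we denote this constant by $\lambda(\gamma_\perp)\in\Gamma'_\perp$.

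\emph{Step 3: the increments are linear.} Let $2\rho$ be the radius of $U_0$. For $v\in\Gamma_\perp$ with $\|v\|<2\rho$ we have $\lambda(v)=F(a_0+v)-F(a_0)$, so $\lambda$ is continuous at $0$. If $v,w\in\Gamma_\perp$ have norm less than $\rho$, then evaluating $\lambda(w)$ at $a=a_0+v$ gives
\[
\lambda(v+w)=\lambda(v)+\lambda(w).
\]
It follows that $\lambda$ is uniformly continuous near $0$, and so extends continuously to a neighbourhood of $0$ in $\Ei$. The extension is additive near $0$, so it agrees there with a linear map $L\colon\Ei\to\Ei'$. Every element of the dense group $\Gamma_\perp$ is a sum of arbitrarily short elements of $\Gamma_\perp$, and hence $L\Gamma_\perp\subseteq\Gamma'_\perp$.

Put $A(a)=F(a_0)+L(a-a_0)$. If $U\subseteq U_0$ is a small enough ball about $a_0$, then $f=Ap$ at all the points $x_0+\gamma$ that lie in $p^{-1}(U)$. These are dense in $p^{-1}(U)$ by Lemma \ref{lem: X}, so $f=Ap$ on $p^{-1}(U)$.
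\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: leafwise}]
Take $U$, $\tilde g$, $A$ and $L$ from Proposition \ref{prop: local}, and let $b=A(0)$. Since $\Ep$ is contractible, the map
\[
\Ep\times p^{-1}(U)\to\T',\qquad(t,x)\mapsto g[t,x]-\hL\pi[t,x]-b
\]
has a continuous lift $\tilde s$ to $E'$ with $\tilde s(0,x)=\tilde g(x)-\hL p(x)-b$. This vector lies in $\Ep'$, by the proposition. Uniqueness of lifts gives
\[
\tilde s(t,x)=\tilde s(0,x)+c_{[0,x]}(t)-\hL t\in\Ep'.
\]
The map $\Ep\times p^{-1}(U)\to\Omega$ is open, and it is onto because $\Gamma_\perp$ is dense. As $\Ep'\to\T'$ is injective, $\tilde s(t,x)$ depends only on $[t,x]$. So $\tilde s$ descends to the required continuous function $s$.
\end{proof}

\section{The classification}\label{sec: proofs}

We continue to assume that $\cS$ is semialgebraic.

\begin{proposition}\label{prop: affine}
Every continuous map $h\colon\Omega\to\Omega'$ is homotopic to an affine map. Two affine maps are homotopic if and only if they differ by a translation.
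\end{proposition}

\begin{proof}
By Theorem \ref{thm: leafwise} we have $\pi'h=\hL\pi+b+s$. Then $h-s$ is affine, and it is homotopic to $h$.

Suppose that $h_0$ and $h_1$ are affine and homotopic, so that $h_1=h_0+s$ with $s$ continuous. By \eqref{eq: equivariance},
\[
s(\omega+t)-s(\omega)=(\hL_1-\hL_0)t\qquad(t\in\Ep).
\]
As $s$ is bounded, both sides vanish. So $s$ is constant on leaves, and hence constant by minimality. The converse is clear.
\end{proof}

\begin{proposition}\label{prop: equivalence}
If an affine map $h\colon\Omega\to\Omega'$ is a homotopy equivalence, then it is a translate of $h_A$ for some affine equivalence $A$.
\end{proposition}

\begin{proof}
Write $\pi'h=\hL\pi+b$, and let $h'$ be a homotopy inverse. By Lemma \ref{lem: homotopy}, the map $h$ induces a bijection between the sets of leaves, and
\[
h'h(\omega)=\omega+s(\omega),\qquad hh'(\omega')=\omega'+s'(\omega')
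\]
for bounded functions $s$ and $s'$.

We claim that $\hL\colon\Ep\to\Ep'$ is bijective. If $\hL t=0$, then $h(\omega+rt)=h(\omega)$ for all $r\in\R$. Applying $h'$ gives $rt+s(\omega+rt)=s(\omega)$, so $t=0$. Next, fix $\omega'$ and let $t'\in\Ep'$. We have $h'(\omega'+t')=h'(\omega')+t$ for some $t\in\Ep$. Applying $h$ gives
\[
t'+s'(\omega'+t')=s'(\omega')+\hL t.
\]
So every $t'$ is within a fixed distance of the subspace $\hL\Ep$, which must be all of $\Ep'$.

By \eqref{eq: equivariance}, the map $h$ now sends each leaf bijectively onto a leaf. It is thus a continuous bijection of compact Hausdorff spaces, and so a homeomorphism. In particular, the homomorphism $\hL\colon\T\to\T'$ is onto. Choose $z'\in\T'$ for which $\pi'^{-1}(z')$ is a single point. Since $h$ is injective and $\pi$ is onto, the equation $\hL z+b=z'$ has only one solution in $\T$. So $\hL\colon\T\to\T'$ is an isomorphism. It follows that $L$ is bijective and that $L\Gamma_\perp=\Gamma'_\perp$.

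After translating $h$, we may assume that $b$ is represented by a vector of $\Ei'$, also denoted by $b$. Put $A(a)=La+b$. The spaces $\Ep\times X$ and $\Ep'\times X'$ are the pull-backs of the coverings $E\to\T$ and $E'\to\T'$. So $h$ lifts to a homeomorphism between them which covers $z\mapsto\hL z+b$. This homeomorphism sends path components to path components, and hence induces a homeomorphism $\tilde A\colon X\to X'$ with $p'\tilde A=Ap$. By Lemma \ref{lem: induced}, $A$ is an affine equivalence and $h=h_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: A}]
Clearly (1) implies (2). Propositions \ref{prop: affine} and \ref{prop: equivalence} show that (2) implies (3), and Lemma \ref{lem: induced} shows that (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: B}]
The first statement is Proposition \ref{prop: affine}. For $A,B\in\Aff(\cS)$, the torus maps covered by $h_Ah_B$ and $h_{AB}$ differ by a constant in $\Ep$. So these two homeomorphisms differ by a translation, and $A\mapsto h_A$ induces a homomorphism to the mapping class group. It is onto by Propositions \ref{prop: affine} and \ref{prop: equivalence}. An element $A$ lies in its kernel exactly when $h_A$ is a translation. This means that $L$ is the identity and that $A(0)\in(\Ep+\Gamma)\cap\Ei=\Gamma_\perp$. The last statement follows from Proposition \ref{prop: polycyclic} below.
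\end{proof}

\section{Polytopal windows}\label{sec: polytopal}

Let $B\subset\Ei$ be a finite union of $n$-dimensional convex polytopes. Following \cite[Section 1.1]{Wal23}, a hyperplane $H$ is a {\bf supporting hyperplane} of $B$ if, near some point of $H$, the set $B$ coincides with a closed half-space bounded by $H$. There are finitely many supporting hyperplanes. They cover $\partial B$ and, if $B$ is non-empty, the subspaces parallel to them intersect in $\{0\}$.

For a polytopal scheme, let $\sH$ be the set of all $\Gamma_\perp$-translates of supporting hyperplanes of the $W_i$. This is also the set of all supporting hyperplanes of members of $\sA$. Consequently, every affine equivalence satisfies $A\sH=\sH'$.

\begin{proposition}\label{prop: polycyclic}
If $\cS$ is polytopal then $\Aff(\cS)$ is virtually polycyclic.
\end{proposition}

\begin{proof}
The group $\Aff(\cS)$ permutes the finitely many $\Gamma_\perp$-orbits in $\sH$. Let $\Aff_0$ be the finite index subgroup that preserves each orbit. Choose subspaces $V_1,\dots,V_n$, parallel to members of $\sH$, with $\bigcap_jV_j=\{0\}$.

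The linear parts of elements of $\Aff_0$ preserve each $V_j$, so they are diagonal in a common basis. They therefore form an Abelian subgroup of $\GL(\Gamma_\perp)\cong\GL_k(\Z)$, which is finitely generated by Mal'cev's theorem \cite[Chapter 2]{Seg83}. The translations in $\Aff_0$ lie in $\bigcap_j(V_j+\Gamma_\perp)$, which embeds in the finitely generated group $\bigoplus_j(V_j+\Gamma_\perp)/V_j$. Hence $\Aff_0$ is polycyclic.
\end{proof}

In general $\sA$ carries more information than $\sH$, because acceptance domains are bounded by translates of facets, not by whole hyperplanes; see \cite{KW21}. The following condition removes the difference.

\begin{definition}
A polytopal scheme is {\bf fully cut} if, for every $H\in\sH$ and $a\in H$, some member of $\sA$ coincides near $a$ with a closed half-space bounded by $H$.
\end{definition}

\begin{remark}\label{rem: fully cut}
Suppose that $\Gamma_\perp\cap V$ is dense in $V$ for each subspace $V$ parallel to a member of $\sH$. Then any point of any $H\in\sH$ can be moved by $\Gamma_\perp$ into the relative interior of a parallel facet of some $W_i$, so the scheme is fully cut. This applies whenever $n=1$. By \cite[Section 2.2]{Wal23}, it also applies to every polytopal scheme whose number of patches of radius $r$ is $O(r^d)$, and thus to every linearly repetitive one.
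\end{remark}

\begin{proposition}\label{prop: hyperplanes}
Two fully cut schemes have homeomorphic hulls if and only if there is an affine bijection $A\colon\Ei\to\Ei'$ with $A\sH=\sH'$ whose linear part satisfies $L\Gamma_\perp=\Gamma'_\perp$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm: A}, it suffices to show that $\sH$ determines $\sA$. We show that $\sA$ contains every finite union $B$ of $n$-dimensional convex polytopes whose supporting hyperplanes lie in $\sH$. The reverse inclusion was noted above.

First, $\sA$ contains arbitrarily small neighbourhoods of any point $a$. Indeed, the compact set $p^{-1}(a)$ has arbitrarily small compact open neighbourhoods $K$, and $p(K)$ is a neighbourhood of $a$ because $p$ is closed and onto. Taking differences, we see that each closed half-space bounded by a member of $\sH$ coincides, near any given point, with a member of $\sA$.

The set $B$ is a finite union of closed cells of the arrangement of its supporting hyperplanes. So it too coincides with a member of $\sA$ near any given point. By compactness, $B$ is covered by the interiors of finitely many $Q_j\in\sA$, such that $B$ coincides with some $B_j\in\sA$ on a neighbourhood of $Q_j$. Then $B$ is the union of the closures of the interiors of the sets $B_j\cap Q_j$, and so $B\in\sA$.
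\end{proof}

\section{Windows that are not semialgebraic}\label{sec: irregular}

We use the fact that any two irrational rotations are nearly continuously Kakutani equivalent. See \cite[Section 1]{DS14} for a summary of this notion.

\begin{theorem}[Dykstra and Rudolph \cite{DR10}]\label{thm: DR}
Let $\alpha$ and $\beta$ be irrational. There are sets $Z,Z'\subseteq\R/\Z$ of full measure, invariant under rotation by $\alpha$ and $\beta$ respectively, a measure preserving homeomorphism $\varphi\colon Z\to Z'$ carrying orbits onto orbits, and a set $B\subseteq Z$ of positive measure, such that:
\begin{enumerate}
\item $B$ differs by a null set from an open set, and also from a closed set;
\item $\varphi$ conjugates the first return map to $B$ with the first return map to $\varphi(B)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: C}]
Remove an invariant null set from $Z$, and its image from $Z'$. By (1), we may do this so that $B$ becomes relatively clopen in $Z$, and so that the complement of $Z$ is dense. Property (2) passes to subsets of $B$. After shrinking $B$ to a smaller non-empty relatively clopen set, we may therefore assume that $B$ and $\varphi(B)$ lie in arcs of length less than $1/2$. We identify these arcs with intervals of $\R$. Both return times are locally constant. They are bounded, because the rotations are minimal and each of the two sets contains all points of $Z$, respectively $Z'$, in some open arc.

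Partition $B$ into non-empty relatively clopen sets $B_1,\dots,B_\ell$, such that the return time to $B$ is constant on each $B_i$ and the return time to $\varphi(B)$ is constant on each $\varphi(B_i)$. Let $W_i$ and $W_i'$ be the closures of $B_i$ and $\varphi(B_i)$ in $\R$. Since $B_i$ is relatively clopen in the dense set $Z$, the set $W_i$ is the closure of its interior, it meets $Z$ exactly in $B_i$, and its boundary misses $Z$. So $\partial W_i$ has measure zero. The same holds for $W_i'$.

Let $\Ep=\Ei=\R$, and let $\Gamma$ consist of the points
\[
(\gamma_\parallel,\gamma_\perp)=\big(j+(m+j\alpha),\ m+j\alpha\big)\qquad(j,m\in\Z).
\]
Define $\Gamma'$ in the same way from $\beta$. These give two schemes with the stated projected lattices.

Any $a\in B$ is non-singular. Two lattice points that contribute to $\Lambda(a)$ have internal coordinates differing by less than $1/2$, so the points of $\Lambda(a)$ occur in the order of $j$. Their labels form the itinerary of $a$ through the sets $B_i$ under the first return map. The gap that follows a point with label $i$ has a length $r_i>0$ which depends only on $i$. By (2), the pattern $\Lambda'(\varphi(a))$ has the same sequence of labels, with gaps $r_i'>0$. The two hulls are therefore suspensions of the same subshift, and stretching each gap linearly from length $r_i$ to length $r_i'$ defines a homeomorphism between them.
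\end{proof}

If $\alpha$ and $\beta$ lie in different $\GL_2(\Z)$-orbits, then no linear map takes $\Z+\alpha\Z$ onto $\Z+\beta\Z$. In that case the two schemes are not affinely equivalent.

\section{Examples}\label{sec: examples}

\subsection{Canonical projection tilings}

Let $E=\R^k$ and $\Gamma=\Z^k$. Let $\Ep$ be a subspace that contains no non-zero integer vector and lies in no rational hyperplane. Put $v_i=(e_i)_\perp$. The {\bf canonical} scheme has the single window $W=\sum_i[0,1]v_i$. Let $\mathscr V$ be the set of hyperplanes of $\Ei$ that are spanned by some of the $v_i$. For $n=1$ it consists of $\{0\}$ alone.

\begin{corollary}\label{cor: canonical}
Two canonical hulls are homeomorphic if and only if $k=k'$ and there is $\hL\in\GL_k(\Z)$ with $\hL\Ep=\Ep'$ and $L\mathscr V=\mathscr V'$. In particular:
\begin{enumerate}
\item if $n=1$, they are homeomorphic if and only if $\Ep$ and $\Ep'$ lie in the same $\GL_k(\Z)$-orbit;
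\item if $n\geq2$ and $\Ep$ meets every rational subspace of dimension $n$ trivially, they are homeomorphic if and only if $\Ep'$ is the image of $\Ep$ under a signed permutation of the coordinates.
\end{enumerate}
\end{corollary}

The hypothesis in (2) holds for almost every $\Ep$. The case $k=2$ of (1) is Fokkink's theorem.

\begin{proof}
Let $V\in\mathscr V$ be the kernel of a linear form $\xi$, and put $w=\sum_{\xi(v_i)<0}v_i\in\Gamma_\perp$. The window lies in the half-space $\{\xi\geq\xi(w)\}$ and has the facet $F=w+\sum_{v_i\in V}[0,1]v_i$. Every facet arises in this way, so $\sH=\{V+\gamma_\perp\mid V\in\mathscr V,\ \gamma\in\Gamma\}$.

Choose $v_j\notin V$, and let $v=\pm v_j$ with $\xi(v)>0$. Then $F+[0,1]v\subseteq W$. The translates of $F$ by the lattice in $V$ generated by $n-1$ independent vectors $v_i\in V$ form a locally finite cover of $w+V$. So, near any point of $w+V$, a finite union of translates of $W$ coincides with the half-space. The scheme is thus fully cut. The first statement, and with it (1), follows from Proposition \ref{prop: hyperplanes}.

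Under the hypothesis of (2), any $n$ independent integer vectors project to a basis of $\Ei$. Hence each set $I$ of $n-1$ indices gives a member $V_I\in\mathscr V$, and the integer vectors that project into $V_I$ are exactly those of $\Z^I=\bigoplus_{i\in I}\Z e_i$. If $\hL$ is as in the first statement, then $\Ep'$ satisfies the same hypothesis, and so $\hL$ permutes the groups $\Z^I$. It then permutes their intersections of rank one, which are the groups $\Z e_i$. So $\hL$ is a signed permutation. Conversely, a signed permutation taking $\Ep$ to $\Ep'$ takes $\mathscr V$ to $\mathscr V'$.
\end{proof}

\subsection{Generalised Penrose tilings}

Let $\xi=e^{2\pi\mathrm i/5}$, $\zeta=\xi^2$ and $\tau=(1+\sqrt5)/2$. For $m=(m_0,\dots,m_4)\in\Z^5$ put
\[
m_\parallel=\sum_jm_j\xi^j,\qquad m_\perp=\sum_jm_j\zeta^j,\qquad |m|=\sum_jm_j .
\]
Let $K=\sum_j[0,1](\zeta^j,1)\subset\C\times\R$. A generalised Penrose tiling with parameter $\theta\in\R$ has as vertices the points $m_\parallel$ for which $(a+m_\perp,\theta+|m|)\in K$, where $a\in\C$ is non-singular \cite{PK87}. The value $\theta=0$ gives the Penrose tilings.

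Label each vertex by $l=|m|$, which can be read off locally from the tiling, and move it by $-l$. The result is MLD to the tiling; this is an instance of the reduction in \cite[Section 5]{Wal23}. It is a cut and project set for the scheme with $E=\C\times\C$ and
\[
\Gamma=\{(m_\parallel,m_\perp)\mid|m|=0\},\qquad W_l=\{z\mid(z+l,\theta+l)\in K\}\quad(0<\theta+l<5).
\]
Here $\Gamma_\perp=(1-\zeta)\Z[\zeta]$. We denote the hull by $\Omega_\theta$.

\begin{corollary}\label{cor: Penrose}
The spaces $\Omega_\theta$ and $\Omega_{\theta'}$ are homeomorphic if and only if $\theta'\in\pm\tau^r\theta+\Z[\tau]$ for some $r\in\Z$.
\end{corollary}

\begin{proof}
Each facet of $K$ is a parallelogram spanned by two vectors $(\zeta^i,1)$ and $(\zeta^j,1)$, with a vertex at some $(m_\perp,|m|)$, and every pair $i\neq j$ occurs. Its heights fill an interval of length $2$, so some level $\theta+l$ passes through its relative interior. The corresponding edge of $W_l$ lies in the line
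\[
m_\perp+(\theta+l-|m|)\zeta^i-l+\R(\zeta^i-\zeta^j).
\]
As $m_\perp+(l-|m|)\zeta^i-l\in\Gamma_\perp$, and every edge lies in a facet, the family of lines is
\[
\sH_\theta=\{\theta\zeta^i+w+\R(\zeta^i-\zeta^j)\mid i\neq j,\ w\in\Gamma_\perp\}.
\]
The group $\Gamma_\perp$ contains $\Z[\tau](\zeta^i-\zeta^j)$. So the scheme is fully cut by Remark \ref{rem: fully cut}, and Proposition \ref{prop: hyperplanes} applies.

If $\lambda=\pm\tau^r$, then $\lambda\Gamma_\perp=\Gamma_\perp$ and $\lambda\sH_\theta=\sH_{\lambda\theta}$. If $\mu\in\Z[\tau]$, then $\mu(\zeta^i-1)\in\Gamma_\perp$, so $\sH_{\theta+\mu}=\sH_\theta+\mu$. This proves that the condition is sufficient.

Conversely, suppose that $A\sH_\theta=\sH_{\theta'}$ and $L\Gamma_\perp=\Gamma_\perp$. Then $L$ permutes the five directions of the lines, and it preserves or reverses their cyclic order. The maps $z\mapsto\zeta z$ and $z\mapsto\bar z$ preserve $\Gamma_\perp$ and $\sH_{\theta'}$, and they generate all such permutations. After composing with them, we may assume that $L$ fixes all five directions. It is then multiplication by a real number $\lambda$. Since $\lambda\Gamma_\perp=\Gamma_\perp$, this is a real unit of $\Z[\zeta]$, so $\lambda=\pm\tau^r$.

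Now consider the vertical lines, given by $\{i,j\}=\{1,4\}$ and $\{i,j\}=\{2,3\}$. We have $2\re\zeta=-\tau$ and $2\re\zeta^2=\tau^{-1}$. The $\Z[\tau]$-module $\Gamma_\perp$ is generated by $1-\zeta$ and $\zeta-\zeta^2$, so $2\re\Gamma_\perp=\sqrt5\,\Z[\tau]$. The vertical lines of $\sH_\theta$ are therefore those on which
\[
2\re z\in\{-\tau\theta,\ \tau^{-1}\theta\}+\sqrt5\,\Z[\tau].
\]
The differences between these values form the set $\sqrt5\,(\{0,\pm\theta\}+\Z[\tau])$. The map $A$ multiplies these differences by $\lambda$. Hence $\{0,\pm\lambda\theta\}=\{0,\pm\theta'\}$ modulo $\Z[\tau]$, as required.
\end{proof}

Thus the generalised Penrose tilings give continuum many pairwise non-homeomorphic spaces, although all those with $\theta\notin\Z[\tau]$ have the same cohomology \cite{GHK13}.

\subsection{Round windows}

Let $n\geq2$, and suppose that the windows of $\cS$ and $\cS'$ are single balls, of radii $r$ and $r'$. If $A$ is an affine equivalence, then the ellipsoid $A(\partial W)$ is covered by finitely many spheres of radius $r'$. It shares a relatively open piece with one of them, and so equals it. Thus $L$ is a similarity of ratio $r'/r$. Conversely, a similarity of this ratio with $L\Gamma_\perp=\Gamma'_\perp$ is the linear part of an affine map that takes $W$ to $W'$. By Theorem \ref{thm: A}, the two hulls are homeomorphic if and only if some linear isometry takes $r^{-1}\Gamma_\perp$ onto $r'^{-1}\Gamma'_\perp$.

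\end{document}
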